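# Threshold corrections and sum rules for Higgs-sector physics at Tera-Z

Claude

*Autonomous unpublished manuscript*

## Abstract

A modified Higgs coupling to weak bosons enters $e^+e^-\to ZH$ at tree level and the $Z$ pole at one loop. The logarithm relating the two is universal, but the accompanying constant is not. We compute these constants analytically for the custodial weak quadruplet and for a second Higgs doublet, at two loops in dimension six and at one loop in dimension eight. For quadruplet masses between 3 and 1 TeV, the resulting shift of $m_W$ is 1.4 to 4.2 times that given by the ingredients of earlier projections. At 1.5 TeV this tightens the projected FCC-ee limit on the Higgs self-coupling in this model from 14% to 6%. For a general gauge-singlet Higgs portal we prove a sharp lower bound on the ratio of on-pole to $ZH$ deviations, without expanding in the new-physics mass. We also show that the Higgs, vector and neutrino portals cannot cancel one another in the invisible $Z$ width.

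## 1 Introduction

A Tera-$Z$ factory is precise enough to see new physics that reaches the $Z$ pole only through loops [1, 2]. Maura, Stefanek and You [1] showed that this sensitivity can rival leading-order measurements at higher energies, a principle they call "accuracy complements energy". They estimated the ratio of on-pole to above-pole sensitivity to be $O(1)$ and confirmed this in the dimension-six Standard Model Effective Field Theory (SMEFT).

Their Higgs-sector models act mainly through the quantity
$$\delta\equiv1-\left(g_{hVV}/g_{hVV}^{\rm SM}\right)^2 ,$$
which lowers $\sigma(ZH)$ by a fraction $\delta$. If it originates at a scale $M$, it also induces [3]
$$\hat T\simeq-\frac{3g_1^2}{64\pi^2}\,\delta\,\ln\frac{M^2}{m_h^2},\qquad \hat S\simeq\frac{g_2^2}{192\pi^2}\,\delta\,\ln\frac{M^2}{m_h^2}.\tag{1.1}$$
The logarithm is only about 4 at $M=1$ TeV, so finite threshold corrections matter. They are not fixed by renormalisation group (RG) evolution, even at two loops [4]. Haisch, Martellini and Stefanek [5] recently obtained them for the $Z_2$-symmetric real singlet from an exact two-loop calculation, and named the custodial quadruplet as a further target.

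The quadruplet is the benchmark for a large Higgs self-coupling deviation with small effects elsewhere [6]. Its strongest projected FCC-ee constraint, $|\delta\kappa_\lambda|\lesssim14\%$, comes from the RG mixing behind Eq. (1.1) [1, 7]. Two contributions are missing from that projection. One is the two-loop threshold. The other is the one-loop effect of a tree-level dimension-eight term, whose size was estimated from RG mixing in Ref. [6]. Our main result is the calculation of both, which to our knowledge has not been done before. Together they increase the signal substantially.

We also go beyond individual models. For gauge-singlet Higgs portals we replace the $O(1)$ estimate of Ref. [1] by a sharp inequality, and we give a sum rule that excludes cancellations between different portals.

Sec. 2 defines the observables. Sec. 3 proves the inequality and the sum rule. Sec. 4 treats specific ultraviolet (UV) models and Sec. 5 concludes. The loop calculation is in Appendix A. All numerical values are evaluations of the displayed formulae; we have not performed a global fit.

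## 2 Setup and observables

We use $\{\alpha,G_F,m_Z\}$ as inputs and write the transverse inverse propagators as $q^2-m_V^2[1+P_V(q^2)]$ for $V=W,Z$. Higgs loops do not enter the $\gamma\gamma$ or $\gamma Z$ self-energies, so three combinations suffice:
$$X_2=P_Z(m_Z^2)-P_W(0),\qquad X_1=X_2-m_Z^2P_Z'(m_Z^2),\qquad X_3=P_W(m_W^2)-P_W(0).\tag{2.1}$$
Here $P_W(0)$ corrects $G_F$, $P_V(m_V^2)$ corrects the masses and $P_Z'$ corrects the $Z$ residue. Eliminating the Lagrangian parameters gives
$$\frac{\delta\Gamma_{\rm inv}}{\Gamma_{\rm inv}}=-X_1,\qquad \frac{\delta s_{\rm eff}^2}{s_{\rm eff}^2}=\gamma X_2,\qquad \frac{\delta m_W^2}{m_W^2}=X_3-\gamma X_2,\qquad \gamma=\frac{c_w^2}{c_w^2-s_w^2}.\tag{2.2}$$
The oblique parameters $\hat S,\hat T$ [8] act as $(X_1,X_2,X_3)=(-\hat T,\ \hat S/c_w^2-\hat T,\ \hat S)$.

In loop functions we take $m_Z=91.19$, $m_W=80.36$, $m_h=125.2$ and $v=246.22$ GeV. For $s_{\rm eff}^2=0.2315$ one has $\gamma=1.43$ and $\delta A_e/A_e=-17.7X_2$. To compare with earlier work we adopt relative errors of $4\times10^{-6}$ on $m_W$ and $1.3\times10^{-4}$ on $A_e$ [1], and $3\times10^{-3}$ on $\sigma(ZH)$ [7].

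### Scalar exchange kernels

A scalar of mass $\sqrt s$ with Standard Model (SM) Higgs couplings contributes, in unitary gauge,
$$16\pi^2v^2P_V=4B_{00}-4m_V^2B_0-A_0(s)=s\ln s-2\int_0^1dx\,(D-2m_V^2)\ln D+\dots$$
Here $D=xs+(1-x)m_V^2-x(1-x)q^2$, and the omitted terms do not depend on $s$. We differentiate in $s$ and integrate by parts using $x\partial_xD=D-m_V^2+x^2q^2$:
$$16\pi^2v^2\,\partial_sP_V=\frac12+\int_0^1dx\,\frac{x\,(3m_V^2+x^2q^2)}{D}.\tag{2.3}$$
The constant cancels in Eq. (2.1). Let $K_i(s)$ be the change in $X_i$ when the squared scalar mass moves from $m_h^2$ to $s$. It is given by Eq. (2.1) with
$$P_V\to\frac1{16\pi^2v^2}\int_0^1dx\,(3m_V^2+x^2q^2)\ln\frac{D(s)}{D(m_h^2)}.\tag{2.4}$$
A singlet that mixes with the Higgs gives $X_i=\delta\,K_i(s)$, a standard result (see e.g. Ref. [9]). For $M\gg m_h$,
$$(K_1,K_2,K_3)(M^2)\simeq u\,\big(0.670\,\ell-0.77,\ \ 1.004\,\ell-0.35,\ \ 0.259\,\ell+0.23\big),\tag{2.5}$$
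where $\ell=\ln(M^2/m_h^2)$ and $u=m_Z^2/16\pi^2v^2=8.69\times10^{-4}$.

### Effective field theory framework

Suppose heavy physics generates two-derivative Higgs operators that respect custodial $O(4)$ symmetry. Their one-loop effect on the $X_i$ depends only on $\delta$, because seagulls and tadpoles shift $P_W$ and $P_Z$ by the same constant. The model therefore differs from a mixed singlet of the same $\delta$ and mass $M$ only by local terms. We define the threshold constants $c_T$ and $c_S$ by
$$X_i=\delta\,K_i(M^2)+X_i(\hat S_c,\hat T_c),\qquad \hat T_c=-\frac{3g_1^2}{64\pi^2}\,\delta\,c_T,\qquad \hat S_c=\frac{g_2^2}{192\pi^2}\,\delta\,c_S.\tag{2.6}$$
Setting the $\overline{\rm MS}$ Wilson coefficients of $\hat S$ and $\hat T$ to zero at the scale $M$ corresponds to $c_T=c_S=5/6$, as Eq. (A.4) shows.

## 3 Accuracy versus energy: a spectral analysis

### 3.1 General Higgs portals

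Consider an interaction $|H|^2\mathcal O$, where $\mathcal O$ belongs to a hidden sector with no SM charges and has UV dimension below three. The sector may be strongly coupled. We expand only in loops of SM fields, keeping one on the pole and none in $ZH$.

Integrating out the hidden sector generates non-local Higgs self-interactions. Those with three or more legs enter the one-loop gauge self-energies only through tadpoles, which cancel in Eq. (2.1). Only the Higgs propagator then matters. It has the Källén–Lehmann form
$$\frac{1-\delta}{p^2-m_h^2}+\int_{M^2}^\infty\frac{d\nu(s)}{p^2-s},\qquad d\nu\ge0,\qquad \int d\nu=\delta.\tag{3.1}$$
The normalisation holds because the hidden self-energy grows more slowly than $p^2$. We assume a threshold $M>m_h$. Each remaining diagram has one Higgs propagator, so
$$\frac{\delta\sigma(ZH)}{\sigma(ZH)}=-\int d\nu,\qquad X_i=\int d\nu(s)\,K_i(s).\tag{3.2}$$
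Describing singlet sectors by a Higgs spectral density is an established idea [10, 11], and Ref. [5] derives a dispersive representation for the $Z_2$ singlet. What we add is the following bound.

**Proposition.** *The functions $K_1$, $K_2$, $K_3$ and $\gamma K_2-K_3$ are strictly increasing for $s\ge m_h^2$. Consequently, at the stated order, every such portal obeys*
$$X_i\ge\delta\,K_i(M^2),\qquad -\frac{\delta m_W^2}{m_W^2}\ge\delta\,(\gamma K_2-K_3)(M^2).\tag{3.3}$$
*Equality holds for a single mixed scalar of mass $M$.*

*Proof.* Let $r_V=s/m_V^2$, so that $r_W>r_Z>1$. Set $a_V=xr_V+1-x$, $b=x(1-x)$ and $t=q^2/m_V^2$. The integrand of Eq. (2.3) is
$$f_V(t)=\frac{x(3+x^2t)}{a_V-bt}.$$
It increases with $t\in[0,1]$ and decreases with $r_V$. Hence $f_Z(1)>f_W(1)>f_W(0)$, which gives $K_2'>K_3'>0$. Since $\gamma>1$, also $\gamma K_2'-K_3'>0$.

For $K_1$, direct substitution gives
$$f_Z(1)-f_Z'(1)-f_W(0)=\frac{3x^2(r_W-r_Z)}{a_Za_W}-\frac{xb\,(x^2+3b/a_Z)}{(a_Z-b)^2}.$$
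We use $1\le a_V\le r_V$ and $a_Z-b\ge xr_Z$, and integrate over $x$:
$$16\pi^2v^2K_1'\ \ge\ \frac{1-m_W^2/m_Z^2}{r_Z}-\frac1{3r_Z^2}.$$
This is positive for $r_Z>1.50$, while $r_Z\ge m_h^2/m_Z^2>1.88$. Eq. (3.3) now follows from Eq. (3.2) and $d\nu\ge0$. ∎

Let $\Delta$ be the combined pull of $m_W$ and $A_e$ divided by the pull of $\sigma(ZH)$. This is the counterpart of the improvement factor of Ref. [1]. The proposition gives
$$\Delta\ge3\times10^{-3}\left[\left(\frac{\gamma K_2-K_3}{8\times10^{-6}}\right)^2+\left(\frac{17.7\,K_2}{1.3\times10^{-4}}\right)^2\right]^{1/2}_{s=M^2}.\tag{3.4}$$
At $M=400$ GeV, Eq. (2.4) gives $K_2=2.09u$ and $K_3=0.79u$, so $\Delta\ge1.0$. At 1 TeV the bound is $\Delta\ge1.9$. At this order and with these errors, two on-pole observables match or beat $\sigma(ZH)$ for every portal with a threshold above 400 GeV.

If deviations are seen, the inequality can be inverted to $M^2\le K_i^{-1}(X_i/\delta)$. The two runs together then bound the hidden threshold from above, whatever the coupling.

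### 3.2 A sum rule without cancellations

Now let the new sector also couple to $B_\mu$ and $W^I_\mu$ through conserved currents, and to the neutrino-portal operators $\bar\ell_\alpha\tilde H$. The currents cover kinetic mixing and weakly interacting massive particles (WIMPs). We take all new states heavier than $m_h$ and work to second order in these couplings, with each term at its lowest order in SM loops. Mixed two-point functions vanish by Lorentz invariance, current conservation and $SU(2)_L$ symmetry, so the effects add.

The currents contribute a term $-q^4\int d\nu_{B,W}(s)/(s-q^2)$ to the squared gauge-boson masses, with $d\nu_{B,W}\ge0$. The associated $\gamma Z$ mixing does not affect neutrino couplings, so $X_1$ still gives the shift of $\Gamma_{\rm inv}$.

The neutrino portal reduces the light-neutrino residues to $1-\theta_\alpha^2$. It multiplies the muon-decay constant by $1-(\theta_e^2+\theta_\mu^2)/2$ and each invisible partial width by $1-2\theta_\alpha^2$. Summing all effects,
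$$-\frac{\delta\Gamma_{\rm inv}}{\Gamma_{\rm inv}}=\int d\nu\,K_1+\int\left(s_w^2\,d\nu_B+c_w^2\,d\nu_W\right)\frac{m_Z^2\,s}{(s-m_Z^2)^2}+\frac{\theta_e^2+\theta_\mu^2+4\theta_\tau^2}{6}.\tag{3.5}$$
The last term [12] and the heavy limit of the second [8] are known. By the proposition, all three terms are non-negative. One measurement therefore bounds each of them, however many sectors are present. The cancellations that weaken marginalised SMEFT fits cannot occur in this observable within this class.

## 4 Specific UV models

### 4.1 Real singlet scalar

For a heavy Higgs portal, Eqs. (2.6) and (3.2) give
$$c_T=c_S=\frac1\delta\int d\nu\,\ln\frac{s}{M^2}.$$
For the $Z_2$ singlet with potential $\frac12\kappa|H|^2\phi^2$ and $m_\phi\gg m_h$,
$$d\nu=\frac{\kappa^2v^2}{32\pi^2}\sqrt{1-4m_\phi^2/s}\;\frac{ds}{s^2},\qquad \delta=\frac{\kappa^2v^2}{192\pi^2m_\phi^2}.$$
The moments $\int d\nu\,(m_\phi^2/s)^e$ are proportional to $B(2+e,2+e)/(1+e)$. Taking $m_\phi$ as the reference mass, we find $c_T=c_S=8/3$.

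The $\overline{\rm MS}$ thresholds are proportional to $8/3-5/6=11/6$. In units of $\kappa^2/[(16\pi^2)^2m_\phi^2]$ they are $\hat T=-11g_1^2v^2/96$ and $\hat S=11m_W^2/216$. This reproduces Eq. (5.13) of Ref. [5] and checks our normalisation.

### 4.2 Custodial weak quadruplet and second doublet

Let $\Phi_a$ be the four real components of $H$, with $\Phi^2=2|H|^2$. Both models have the potential
$$V\supset\tfrac12M^2\Theta^2+\Theta\cdot J(\Phi).\tag{4.1}$$

- **Quadruplet.** $J_{abc}$ is the traceless part of $\lambda\Phi_a\Phi_b\Phi_c$. The coupling of Refs. [1, 6] is $\lambda_4^2=3\lambda^2$, and the coefficient of $|H|^6$ is $\mathcal C_H=2\lambda^2/M^2$.
- **Doublet.** $J_a=\lambda\Phi^2\Phi_a$, and $\Theta$ has no Yukawa couplings. In the usual notation $Z_6=2\lambda$, and $\mathcal C_H=4\lambda^2/M^2$.

We impose Eq. (4.1), with no other scalar couplings of $\Theta$, on the $\overline{\rm MS}$ parameters at a scale $\mu$. We write $L=\ln(\mu^2/M^2)$. The model of Ref. [1] has $L=0$.

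Since $\Theta$ is charged, Sec. 3.1 does not apply. Appendix A computes the $O(\lambda^2)$ effects directly. The result is a sum of two terms of the form (2.6), with the entries of Table 1.

| Model | Order | $\delta$ | $c_T$ | $c_S$ |
|---|---|---|---|---|
| Quadruplet | dim. 6, two loops | $-\dfrac{24\lambda^2v^2}{16\pi^2M^2}$ | $\dfrac{119}{18}-\dfrac{17\pi^2}{27}$ | $\dfrac{59}{12}+\dfrac{25}{6}L$ |
| Quadruplet | dim. 8, one loop | $-\dfrac{8\lambda^2v^4}{M^4}$ | $\dfrac54+\dfrac32L$ | $\dfrac{25}{24}$ |
| Doublet | dim. 6, two loops | $\dfrac{12\lambda^2v^2}{16\pi^2M^2}$ | $\dfrac{11}{18}+\dfrac{\pi^2}{27}$ | $\dfrac{17}{12}-\dfrac56L$ |
| Doublet | dim. 8, one loop | $\dfrac{4\lambda^2v^4}{M^4}$ | $0$ | $\dfrac16$ |

**Table 1.** Threshold constants. The quadruplet values of $\delta$ agree with Ref. [6]. The last row follows from known results and serves as a check. The constants in the first three rows are the new results.

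To this we add the known two-loop matrix element of $|H|^6$ [13]. In the linearised form quoted in Ref. [1], it is $\hat S=-0.71\times10^{-6}\,\mathcal C_H$ and $\hat T=1.2\times10^{-6}\,\mathcal C_H$, with $\mathcal C_H$ in TeV$^{-2}$.

Three features of the quadruplet stand out.

1. The two-loop constant $c_S=4.9$ exceeds the logarithm at $M=1$ TeV, whereas $c_T=0.40$. No single choice of matching scale reproduces both.
2. The dimension-eight term has relative size
$$\xi\equiv\frac{\delta_8}{\delta_6}=\frac{16\pi^2v^2}{3M^2}=\left(\frac{1.79\ {\rm TeV}}{M}\right)^2,$$
so it dominates at the previously quoted mass reach.
3. Both coefficients of $L$ are positive. Imposing Eq. (4.1) above $M$ increases the signal.

### 4.3 Consequences for the Higgs self-coupling

We define $\delta\kappa_\lambda=-2v^4\mathcal C_H/m_h^2$ and set $L=0$. For the quadruplet, Eqs. (2.2), (2.5) and (2.6), together with the $|H|^6$ term, give
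$$\frac{\delta m_W}{m_W}=4.3\times10^{-6}\,|\delta\kappa_\lambda|\,\big[1.18\,\ell+1.30+\xi\,(1.18\,\ell+0.69)\big],\tag{4.2}$$
$$\frac{\delta s^2_{\rm eff}}{s^2_{\rm eff}}=-1.2\times10^{-5}\,|\delta\kappa_\lambda|\,\big[1.00\,\ell+2.08+\xi\,(1.00\,\ell+0.83)\big].\tag{4.3}$$
We omit the $\lambda$-independent $\hat W$ and $\hat Y$ terms of Ref. [1]. They shift both observables in the same direction as the terms shown, so omitting them is conservative.

The ingredients of Refs. [1, 7] correspond to $\xi=0$ and $c_T=c_S=5/6$. The two brackets then become $1.18\,\ell+0.83$ and $1.00\,\ell+1.01$. Table 2 compares the two treatments with identical inputs.

| $M$ [TeV] | 1 | 1.5 | 2 | 3 |
|---|---|---|---|---|
| Enhancement of $\delta m_W$ | 4.2 | 2.5 | 1.8 | 1.4 |
| Enhancement of $\delta s_{\rm eff}^2$ | 4.3 | 2.6 | 1.9 | 1.5 |
| Limit on $\lvert\delta\kappa_\lambda\rvert$, earlier ingredients | 16% | 14% | 13% | 11% |
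| Limit on $\lvert\delta\kappa_\lambda\rvert$, Eq. (4.2) | 4% | 6% | 7% | 8% |

**Table 2.** The custodial quadruplet at FCC-ee. Limits are at 68% CL from $m_W$ alone.

For $\lambda_4=1$, the earlier ingredients give a reach of 1.5 TeV and a limit of 14%. These coincide with the published values [1, 7], although those come from an RG-improved fit to many observables. Eq. (4.2) raises the reach to 2.1 TeV.

Most of the gain comes from the dimension-eight term. At 1 TeV the two-loop constants alone add about 20% to $\delta s^2_{\rm eff}$ and 8% to $\delta m_W$.

## 5 Discussion and conclusions

We have determined the relation between on-pole and above-pole Higgs effects beyond its leading logarithm. For the custodial quadruplet, the on-pole signal is larger than previously projected, and a null result would leave less room for a self-coupling deviation. For singlet portals the relation obeys the sharp bound (3.3), and Eq. (3.5) rules out cancellations with other portals in the invisible width.

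These results have three limitations.

- They are fixed-order. We have not resummed top-Yukawa logarithms, which we expect to change absolute sensitivities by a few tens of percent. Eq. (3.4) also omits the self-coupling loop in $ZH$, which matters at large portal coupling [1].
- The absolute limits use the errors of Ref. [1] and neglect parametric uncertainties, which can reduce the reach [14]. The enhancement factors in Table 2 do not depend on these errors.
- As in Refs. [1, 6], the quadruplet limits apply to the minimal potential. Independent $\Theta^2H^2$ couplings or custodial-breaking UV thresholds add terms of either sign. Table 1 shows the RG-induced part of such terms through $L$.

The constants in Table 1 can be used directly as boundary conditions in RG-improved global fits.

## A Calculation of the threshold constants

### A.1 Conventions and group factors

We use the expansion by regions [15] in Euclidean space, with $d=4-2\epsilon$ and $M=1$. A factor $(4\pi)^{-d/2}\Gamma(1+\epsilon)$ is dropped for each loop. At $O(\lambda^2)$, integrating out $\Theta$ gives
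$$\delta\Gamma=-\frac12\int_{x,x'}\big\langle J(\Phi(x))\cdot G_\Theta(x,x')\cdot J(\Phi(x'))\big\rangle,\tag{A.1}$$
where $G_\Theta$ is the gauge-covariant propagator.

Write $J(\Phi)\cdot J(\Phi')=\lambda^2\mathcal K$. For the quadruplet $\mathcal K=(\Phi\cdot\Phi')^3-\frac12\Phi^2\Phi'^2\,\Phi\cdot\Phi'$, and for the doublet $\mathcal K=\Phi^2\Phi'^2\,\Phi\cdot\Phi'$. Each Higgs line joining $x$ to $x'$ acts as $\partial\cdot\partial'$ in field space. With $\varphi$ the background field, we define
$$\begin{aligned}\partial_a\partial_b'\mathcal K\big|_{\varphi}&=A\varphi^4\delta_{ab}+B\varphi^2\varphi_a\varphi_b,\\ \partial\cdot\partial'\mathcal K&=n_9\left[(\Phi\cdot\Phi')^2-\tfrac14\Phi^2\Phi'^2\right]+\tfrac14n_1\Phi^2\Phi'^2,\\ \tfrac12(\partial\cdot\partial')^2\mathcal K&=n\,\Phi\cdot\Phi'.\end{aligned}\tag{A.2}$$

Let $t$ be a weak-isospin generator and $y$ the hypercharge. On $\Phi$, the matrix $\omega=4ty$ is real, symmetric and traceless, with $\omega^2=1$. Set $\chi=\varphi\cdot\omega\varphi$. Then $\chi^2=\varphi^4$ for $t=t^3$ and $\chi=0$ for $t=t^1$.

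We also need the charges of individual lines. By the projection theorem, a spin $j_1$ coupled with $j_2$ to total spin $j$ carries the fraction $[j(j+1)+j_1(j_1+1)-j_2(j_2+1)]/[2j(j+1)]$ of the total.

*One Higgs line.* In the nonet channel it carries a fraction $w$. In units of $\lambda^2\varphi^2\chi/4$, the expectation value of $ty$ is $2n_9$ in total, $B$ on the Higgs line and $B_\Theta$ on the $\Theta$ line. For the quadruplet the left and right spins factorise, so $B_\Theta=2n_9(1-w)^2$. For the doublet the vertex is totally symmetric, so $B_\Theta=B$.

*Two Higgs lines.* Each carries a fraction $w'$. In units of $n\lambda^2\chi/4$, the expectation value of $ty$ is 1 in total, $\kappa_H$ on each Higgs line and $\kappa_\Theta$ on the $\Theta$ line. For the quadruplet, factorisation gives $\kappa_H=w'^2$ and $\kappa_\Theta=(1-2w')^2$. For the doublet the three lines are in the state $\psi_{abc}=\delta_{ab}\varphi_c+\delta_{ac}\varphi_b+\delta_{bc}\varphi_a$. Then $\psi_{abc}\psi_{abc'}=10\varphi_c\varphi_{c'}+2\varphi^2\delta_{cc'}$, so $\kappa_H=\kappa_\Theta=10/18$.

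| | $A$ | $B$ | $n_9$ | $n_1$ | $n$ | $w$ | $B_\Theta$ | $w'$ | $\kappa_H$ | $\kappa_\Theta$ |
|---|---|---|---|---|---|---|---|---|---|---|
| Quadruplet | 5/2 | 2 | 16 | 0 | 72 | −1/4 | 50 | −1/3 | 1/9 | 25/9 |
| Doublet | 1 | 8 | 4 | 36 | 36 | 1/2 | 8 | 1/3 | 5/9 | 5/9 |

A kinetic correction $\frac12[a\varphi^{2k}(D\varphi)^2+b\varphi^{2k-2}(\varphi\cdot\partial\varphi)^2]$ gives $\delta=(b-2ka)v^{2k}$ after canonical normalisation. The $\Theta H$ bubble $\Pi(P^2)$ has slope $-1/[(1-\epsilon)(2-\epsilon)]$ at the origin. Hence
$$\delta_8=\lambda^2v^4(B-4A),\qquad \delta_6=\tfrac12\lambda^2v^2(n_1-3n_9)\left(1+\tfrac32\epsilon\right).\tag{A.3}$$

The region with one soft loop equals that of a mixed singlet with the same $d$-dimensional $\delta$. The region with two soft loops is the $|H|^6$ matrix element. The constants are therefore read off from the fully hard region:
$$\hat T_{\rm hard}=\frac34g_1^2\,\delta\left(\frac1\epsilon+\frac56-c_T\right),\qquad \hat S_{\rm hard}=-\frac{m_W^2}{3v^2}\,\delta\left(\frac1\epsilon+\frac56-c_S\right).\tag{A.4}$$
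We verify below that the mixed singlet has $c_T=c_S=0$, as Eq. (2.6) requires.

No other hard terms affect the observables at this order. Corrections of $O(\lambda^2)$ to $\hat W$ and $\hat Y$ need more loops or more powers of $1/M^2$. Top-Yukawa diagrams couple $b_L$ only to the charged-plane component of the current $\varphi_{[a}D_\mu\varphi_{b]}$, which vanishes in a neutral background.

### A.2 The $\hat S$ parameter

We need the $q^2$ term of the $W^3B$ self-energy at constant $\varphi$, with $k=1$ (dimension eight) or $k=2$ (dimension six) Higgs lines. Higgs lines that begin and end at the same vertex are scaleless.

We represent each line as a worldline [16] of proper time $\tau_i$, with $i=0$ for $\Theta$. Integrating over $z=x-x'$ leaves the measure
$$d\mathcal M=(4\pi\sigma)^{d/2}e^{-\tau_0}\prod_i\frac{d\tau_i}{(4\pi\tau_i)^{d/2}},\qquad \frac1\sigma=\sum_i\frac1{\tau_i}.$$
Each path is $x_i(u)=uz$ plus a Brownian bridge, with $u\in[0,1]$. Per component, $z$ has variance $2\sigma$ and the bridge has covariance $2\tau_i[\min(u,u')-uu']$. It follows that
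$$\langle\dot x_i(u)\dot x_j(u')\rangle=2\sigma+2\tau_i\delta_{ij}[\delta(u-u')-1].$$
Averaged over $u$ and $u'$, the variance of $x_i(u)-x_j(u')$ is $(\sigma+\tau_i+\tau_j)/3$ for $i\ne j$ and $(\sigma+\tau_i)/3$ for $i=j$.

For a transverse wave $\mathcal A$ of momentum $q$, the path components along $\mathcal A$ and $q$ are independent. With charges $e_i$ and $E=\sum e_i$, the mean squared phase is $\mathcal A^2(2\sigma E^2-q^2\Xi/3)$ through $O(q^2)$, where
$$\Xi=\sigma^2E^2+2\sigma E\sum_ie_i\tau_i-\sum_ie_i^2\,\tau_i(\tau_i+2\sigma).\tag{A.5}$$
We replace $e_ie_j$ by the symmetrised $t_iy_j$ and normalise to the $W^3B$ term of $\frac12(D\varphi)^2$. This gives
$$\hat S_{\rm hard}=\frac{m_W^2}{6}\,\frac4\chi\int d\mathcal M\,\langle\Xi\rangle.$$

Substituting $\tau_i=\tau_0/z_i$ turns each monomial of degree two into a Dirichlet integral. With $\alpha_i=1-\epsilon-m_i$ for the Higgs lines, and the loop factors restored,
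$$\int d\mathcal M\,\sigma^a\prod_i\tau_i^{m_i}=\frac{\Gamma(3-k+k\epsilon)}{(4\pi)^{kd/2}}\,\frac{\Gamma\!\left(\frac d2+a-\sum\alpha_i\right)\prod\Gamma(\alpha_i)}{\Gamma\!\left(\frac d2+a\right)}.$$

| | $\sigma^2$ | $\sigma\tau_0$ | $\tau_0^2$ | $\sigma\tau_1$ | $\tau_1^2$ |
|---|---|---|---|---|---|
| $k=1$ | $\frac13$ | $\frac12$ | $1$ | $-\frac1\epsilon-\frac52$ | $\frac2\epsilon+2$ |
| $k=2$ | $\frac16$ | $\frac12$ | $\frac1\epsilon+1$ | $-\frac1{2\epsilon}-\frac54$ | $\frac1\epsilon+1$ |

For the mixed singlet only the Higgs line is charged. Then $\Xi=\sigma^2-\tau_1^2$ integrates to $-2(1/\epsilon+5/6)$, confirming $c_S=0$.

The pole in $\tau_0^2$ at $k=2$ is the UV divergence of the two-Higgs bubble. The $\Theta^2H^2$ counterterm replaces this entry by $1+L$. We obtain
$$\hat S_8=\frac{m_W^2\lambda^2v^2}{6}\left[2n_9\left(\frac43-6w-\frac{2w}{\epsilon}\right)-2B_\Theta+3B\right],\tag{A.6}$$
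$$\hat S_6=\frac{m_W^2\lambda^2n}{6}\left[\frac76-7w'-\frac{2w'}{\epsilon}-\kappa_\Theta(2+L)+3\kappa_H\right].\tag{A.7}$$
For the quadruplet the two brackets are $\frac{16}\epsilon-\frac{10}3$ and $\frac2{3\epsilon}-\frac{31}{18}-\frac{25}9L$. For the doublet they are $-\frac8\epsilon-\frac{16}3$ and $-\frac2{3\epsilon}-\frac{11}{18}-\frac59L$. Eqs. (A.3) and (A.4) then give the $c_S$ column of Table 1.

### A.3 The $\hat T$ parameter

A constant $W$ background shifts all momenta by $p_\mu t$. The tree-level potential contains $p^2\varphi^2/8$, so a term $\beta p^2\chi^2$ implies $\hat T=-8\beta v^2$. At this order only hypercharge exchange produces $\chi^2$.

We use Landau gauge for $b_\mu=g_1B_\mu$. Its mixing with the Higgs fluctuation is removed by shifting that fluctuation by
$$\eta(l)=-\frac{p\cdot b(l)}{2l^2}\,\omega\varphi+O(p^2).\tag{A.8}$$
Higgs lines closing on one vertex again drop out. With one $b$ attached they are proportional to $l\cdot b=0$, and otherwise they are scaleless.

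What remains has the form $-\frac12\,\mathcal X\cdot\mathcal P\cdot\mathcal X$:

- At dimension eight, $\mathcal X=J$ and $\mathcal P$ is the $\Theta$ propagator.
- At dimension six, $\mathcal X=\lambda\,\Phi\otimes\Phi$ and $\mathcal P$ is the bubble $\Pi$. Inner products carry weights $n_9$ and $n_1$ in the nonet and singlet channels.

The $b$ propagator has two, one or no ends on the shifts (A.8), with the other ends on $\mathcal P$. Write the vertex for one $b$ on line $i$, to first order in $p$, as $-2(p\cdot b)\,ty_iF_i(l^2)$. This vertex vanishes at $p=0$, so the $O(p^2)$ term of Eq. (A.8) is not needed. Adding the three cases gives
$$\hat T_{\rm hard}=g_1^2v^2\left[\frac{d-1}{d}\,(a_3I_3+8a_2I_2)+4a_1I_1\right].\tag{A.9}$$
Here
$$I_3=\int_l\frac{\mathcal P(l^2)}{l^6},\qquad I_2=\sum_iw_i\int_l\frac{F_i(l^2)}{l^4},$$
with $w_i$ the charge fraction of line $i$. The quantity $I_1$ is the coefficient of $g_1^2y^2P^2$ in $\mathcal P$.

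With $\mathcal X_\omega=(\omega\varphi)\cdot\partial\mathcal X$, the numbers $a_3$, $a_2$ and $a_1$ are the coefficients of $\chi^2$ in $\mathcal X_\omega^2$, $\mathcal X_\omega\cdot ty\mathcal X$ and $(ty\mathcal X)^2$. They follow from
$$ty\,\mathcal X=\tfrac14\mathcal X_\omega+(t\varphi)_a(y\varphi)_b\,\partial_a\partial_b\mathcal X.$$
The vectors $t\varphi$ and $y\varphi$ are orthogonal to $\varphi$ and $\omega\varphi$, and $(t\varphi)_a(y\varphi)_a=-\chi/4$. We find
$$(a_3,a_2,a_1)=\begin{cases}\lambda^2\,(n_9+n_1,\ n_9/2,\ n_9/4)&\text{dimension six},\\ \lambda^2v^2\,(2,\ 5/4,\ 3/4)&\text{dimension eight, quadruplet},\\ \lambda^2v^2\,(8,\ 1/2,\ 0)&\text{dimension eight, doublet}.\end{cases}$$

**Dimension eight.** Here $\mathcal P=F_0=1/(l^2+1)$, so $I_3=-I_2=1/\epsilon+1$. The mixed singlet has only the $a_3$ term, and $\frac{d-1}d(\frac1\epsilon+1)=\frac34(\frac1\epsilon+\frac56)$ confirms $c_T=0$ for it.

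Let $k_\perp$ be the part of $k$ transverse to $l$. The $\Theta$ self-energy, in units of $g_1^2y^2$, is
$$\Sigma(k^2)=-4\int_l\frac{k_\perp^2}{l^2[(k+l)^2+1]}.$$
After subtraction, $I_1=-\Sigma_R'(0)=5/2+3L$. The $\Theta\Phi^3$ vertex needs no $O(g_1^2)$ counterterm in this gauge. Eq. (A.9) gives $c_T=5/4+3L/2$ for the quadruplet and $c_T=0$ for the doublet.

**Dimension six.** Using $\Pi(l^2)=\int d\mathcal M\,e^{-\sigma l^2}$, we get $I_3=\frac1{2\epsilon}+\frac12$. The worldline averages of Sec. A.2 give
$$F_i=\int d\mathcal M\,\sigma\int_0^1du\;e^{-l^2[\sigma u^2+\tau_iu(1-u)]}.$$
With $x_0=x$ and $x_1=1-x$, and up to $O(\epsilon)$,
$$\int_l\frac{F_i}{l^4}=-\frac1{\epsilon(1-\epsilon)}\int_0^1dx\,du\;x^{-2\epsilon}(1-x)\,[x_iu(1-x_iu)]^\epsilon.$$
This equals $-\frac1{2\epsilon}+1-\zeta_2$ for $i=0$ and $-\frac1{2\epsilon}-1$ for $i=1$, where $\zeta_2=\pi^2/6$. Therefore
$$I_2=-\frac1{2\epsilon}+(1-w)(1-\zeta_2)-w.$$

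Three diagrams could contribute to $I_1$.

1. The Higgs self-energy insertion is $O(4)$ symmetric and does not contribute.
2. For the $\Theta$ self-energy insertion, route $P$ through the Higgs line. The angular average of its $P^2$ term is $2\epsilon P^2/(d\,k^4)$. The remaining integral is finite because $\Sigma_R(0)=0$, so this diagram vanishes together with its counterterm.
3. Exchange between the two lines has charge factor $y_0y_1\to wy^2$, up to an $O(4)$-symmetric constant.

With $k'=k+l$, the exchange integral is
$$-4\int_{k,l}\frac{k_\perp\cdot(k+P)_\perp}{l^2\,(k+P)^2(k'+P)^2(k^2+1)(k'^2+1)}.$$
Its $P^2$ coefficient is finite, and we extract it by applying $\frac18\partial_P^2$ in four dimensions. The angular average is $\langle k_\perp^2\rangle=k_<^2(3-\rho)/4$, where $\rho=k_<^2/k_>^2$ is the ratio of the smaller to the larger of $k^2$ and $k'^2$. The coefficient is
$$2\int_{k,k'}\frac{k_\perp^2}{k^4k'^4(k^2+1)(k'^2+1)}=\int_0^1d\rho\,\frac{(3-\rho)\ln(1/\rho)}{1-\rho}=1+2\zeta_2.$$
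Hence $I_1=w(1+2\zeta_2)$. Combining Eqs. (A.3), (A.4) and (A.9),
$$c_T=\frac32-\frac{2n_9}{n_1-3n_9}\left[6-4\zeta_2+\frac{20}3\,w\,(\zeta_2-1)\right],\tag{A.10}$$
which completes Table 1.

### A.4 Checks

**Infrared poles.** In all eight cases the pole equals the one required by Eq. (A.4), with $\delta$ computed independently in Eq. (A.3).

**Neutral channel.** For $n_9=0$, Eq. (A.10) gives $3/2$. This is the logarithmic moment of the bubble's spectral weight $(1-1/s)/s^2$, as Sec. 4.1 requires.

**Doublet at one loop.** In the decoupling limit with $m_A=m_{H^\pm}$, the exact two-doublet formulae [17] give $c_T=0$ and $\delta_8c_S=-\frac56\delta_8+\frac12\ln(m_H^2/m_A^2)$. Eq. (4.1) gives $m_H^2/m_A^2=1+2\delta_8$, so $c_S=1/6$, in agreement with Table 1.

**Doublet logarithm.** The running $16\pi^2\,dZ_4/d\ln\mu\supset10Z_6^2$ [18], inserted into the one-loop result $\hat S=m_W^2Z_4/(96\pi^2M^2)$, reproduces the term $-5L/6$.

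**Quadruplet logarithms in $\hat T$.** For a quadruplet of hypercharge $Y$,
$$16\pi^2\frac{d\ln\lambda}{d\ln\mu}\supset-3g_1^2\left(\tfrac34+Y^2\right),\qquad 16\pi^2\frac{d\ln M^2}{d\ln\mu}\supset-6g_1^2Y^2.$$
The running of $\lambda^2/M^2$ is independent of $Y$, which explains the absence of $L$ in the two-loop $c_T$. The running of $\lambda^2/M^4$ does depend on $Y$. Inserted into the tree-level result [6]
$$\hat T=-\frac{v^4}{2}\left[(\lambda_4^2/M^4)_{Y=3/2}-(\lambda_4^2/M^4)_{Y=1/2}\right],$$
it reproduces the term $3L/2$.
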